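\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\sch}{\mathscr{S}(\R)}
\newcommand{\schp}{\mathscr{S}'(\R)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathscr{B}}

\title[A two-site proof of Burgers fluctuations]{A two-site proof of Burgers fluctuations for the exclusion process with energy}
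\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Da Cunha and Sasada proved that the stationary fluctuations of the weakly asymmetric exclusion process with energy converge to two independent stochastic Burgers equations. We give a short proof of this theorem, valid for every non-zero asymmetry and with no condition on the coupling matrices. It uses no equivalence of ensembles, no spectral gap on large boxes and no multiscale analysis. They are replaced by a linear algebra lemma on two sites, which reduces any local function to a quadratic polynomial in the conserved quantities, and by a telescoping sum. The decoupling of the two modes is obtained from a law of large numbers at a fixed time.
\end{abstract}

\maketitle

\section{Introduction}

Consider a conservative particle system on the line, in its stationary state, in the diffusive timescale $N^2$ and with an asymmetry of order $N^{-1/2}$. Its fluctuations are expected to be governed by the \emph{stochastic Burgers equation} (SBE). For one conservation law, this is known for many models, following \cite{BG,GJ,GP}. For several conservation laws, \emph{nonlinear fluctuating hydrodynamics} \cite{Spohn} suggests following each normal mode in its own moving frame. When the velocities are distinct, the modes should decouple in this regime. Results of this kind are available for the ABC model \cite{CGMO,CCGO} and for a chain of oscillators \cite{HO}.

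Da Cunha and Sasada \cite{DS} introduced the \emph{exclusion process with energy} (EPE), which conserves mass and energy, and proved that its two modes converge to independent SBEs. The core of their work is a \emph{second-order Boltzmann-Gibbs principle}, obtained along the lines of \cite{GJ}. They establish a second-order equivalence of ensembles, then a spectral gap of order $\ell^{-2}$ on boxes of size $\ell$ (through a mean-field estimate and two path lemmas), and they combine both in a renormalization over dyadic scales. The terms coupling the two modes are removed by a theorem on crossed fields from \cite{CCGO}, whose proof uses wavelets.

Gon\c{c}alves, Jara and Simon \cite{GJS} showed that the spectral gap can be avoided when the current is a combination of products of conserved quantities at distinct sites. This covers the ABC model \cite{CGMO}, but not the EPE as soon as particles have three energy levels or more. Indeed, the energy current then involves the square of the energy at one site, and its mean is not a polynomial in the densities.

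In this paper we reprove the theorem of \cite{DS} from three elementary observations.
\begin{enumerate}[label=(\arabic*)]
\item Every local function is the sum of a quadratic polynomial in the conserved quantities, of functions that the dynamics of \emph{a single bond} averages to zero, and of products of at least three centered variables (Proposition~\ref{prop:reduction}). This is the main new point. It allows us to work without ever computing the microscopic current.
\item The factors of a product can be moved to any distance in one step, by a telescoping sum (Lemma~\ref{lem:three}). This shows both that products of three factors are negligible, and that products of two factors can be replaced by products of averages.
\item On a short time interval, each mode is almost frozen in its own frame. The time average of a crossed term then becomes a space average of finitely dependent variables (Proposition~\ref{prop:crossed}).
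\end{enumerate}

Several ideas are borrowed. The lemma behind (1) is a lattice analogue of the classical description of the kernel of the linearized Boltzmann operator by collision invariants. Sorting local functions by degree is also classical, see \cite{ACR} for its use in Boltzmann-Gibbs principles. The telescoping in (2) and the negligibility of cubic terms come from \cite{GJS}, and the mechanism in (3), fast relative motion against regularity in time, is that of \cite{CGMO,CCGO}. The general scheme is that of \cite{GJ}. From \cite{DS} we keep the argument that diagonalizes the Jacobian, and the use of strong uniqueness to get independence.

No result of \cite{DS,GJS,CCGO} is used as an input. Besides standard facts on Markov processes, martingales and weak convergence, we only rely on the theory of the limiting equation (Theorem~\ref{thm:uniqueness}), as \cite{DS} does. We do not recover the spectral gap and the equivalence of ensembles of \cite{DS}, which have other applications \cite{DC}.

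\subsection*{Outline of the paper}
Section~\ref{sec:model} contains the model, its normal modes and the statement of the theorem. The two-site arguments are in Section~\ref{sec:twosite}, and the second-order Boltzmann-Gibbs principle is deduced from them in Section~\ref{sec:BG}. We write the martingale decomposition in Section~\ref{sec:martingale}, obtain tightness in Section~\ref{sec:tightness}, and identify the limit in Section~\ref{sec:identification}.

\subsection*{General notation}
\begin{itemize}
\item We write $\|X\|=\E[X^2]^{1/2}$ for a random variable, and $\|\cdot\|_{L^2}$ for the norm of $L^2(\R)$. The Schwartz space is $\sch$ and its dual is $\schp$. A horizon $T>0$ is fixed, and $0\le s\le t\le T$.
\item Translations are denoted by $T_z\varphi=\varphi(\cdot-z)$ for test functions, and by $\tau_xF(\eta)=F(\eta_{x+\cdot})$ for functions of the configuration.
\item Constants $C$ may depend on the parameters of the model and on the fixed local functions at hand, but not on $N$, $s$, $t$, length scales or test functions. Constants $C_\varphi$ and those implicit in $O(\cdot)$ may also depend on $T$ and on the test functions, but are uniform over translates of the latter.
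\item Riemann sums are controlled by the following bound, for $g$ with values in a Hilbert space:
\begin{equation}\label{eq:riemann}
\Big|\frac1N\sum_{x\in\Z}g\Big(\frac xN\Big)-\int_\R g(z)\diff z\Big|\le\frac1N\int_\R|g'(z)|\diff z .
\end{equation}
\end{itemize}

\section{Exclusion process with energy}\label{sec:model}

\subsection{The model}
Fix an integer $\kappa\ge2$ and set $m=\kappa-1$. A configuration is an element $\eta$ of $\{0,\dots,\kappa\}^\Z$. The variable $\eta_x$ is the energy at $x$, and $\xi_x=\mathbf 1_{\{\eta_x\ge1\}}$ is the occupation variable. For a function $f$ on $\{0,\dots,\kappa\}$, called a \emph{one-site function}, we write $f_x=f(\eta_x)$.

Let $x,x'$ be the endpoints of the bond $\{y,y+1\}$, in either order. If $x$ is occupied and $x'$ is empty, the particle jumps to $x'$ with its energy at rate $m$. If both are occupied, one unit of energy goes from $x$ to $x'$ at rate $(\eta_x-1)(\kappa-\eta_{x'})$. Denote these rates by $c_y(\eta,\eta')$. With the notation $\delta F=F(\eta')-F(\eta)$, set
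\[
L_yF(\eta)=\sum_{\eta'}c_y(\eta,\eta')\,\delta F,\qquad
\Gamma_y(F,G)(\eta)=\sum_{\eta'}c_y(\eta,\eta')\,\delta F\,\delta G .
\]
Every linear combination $u$ of $1,\xi,\eta$ satisfies the gradient identity
\begin{equation}\label{eq:gradient}
L_yu_{y+1}=-L_yu_y=m(u_y-u_{y+1}).
\end{equation}
Indeed, if at most one of the two sites is occupied, they are exchanged at rate $m$. Otherwise $\xi$ does not change, and $(\eta_y-1)(\kappa-\eta_{y+1})-(\eta_{y+1}-1)(\kappa-\eta_y)=m(\eta_y-\eta_{y+1})$.

Fix $\alpha=(\alpha_p,\alpha_e)^\top\neq0$ and let $w_x=\alpha_p\xi_x+\alpha_e\eta_x$. The weakly asymmetric EPE is the Markov process $(\eta(t))_{t\ge0}$ generated by $N^2\cL$, where
\[
\cL=\sum_{y\in\Z}L_y+\frac1{\sqrt N}\cL_A,\qquad \cL_AF=\frac12\sum_{y\in\Z}\Gamma_y(w_{y+1},F).
\]
Thus $c_y$ is multiplied by $1+\delta w_{y+1}/(2\sqrt N)$, and we take $N$ large enough for this factor to be positive. The increment $\delta w_{y+1}$ equals $\pm(\alpha_p+\alpha_en)$ when a particle of energy $n$ jumps to the right or to the left, and $\pm\alpha_e$ for an energy transfer. This is therefore the process of \cite{DS} with $a=2$ and $\gamma=\frac12$.

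\subsection{Invariant measures}
Fix $\rho\in(0,1)$ and $\mathcal E\in(\rho,\kappa\rho)$, and let $\mathtt p=(\mathcal E-\rho)/(m\rho)$. Let $\mu=\mu_{\rho,\mathcal E}$ be the product measure with marginal
\[
\nu(0)=1-\rho,\qquad \nu(n)=\rho\binom m{n-1}\mathtt p^{n-1}(1-\mathtt p)^{\kappa-n}\quad\text{for }1\le n\le\kappa .
\]
We write $\E$ for the expectation under $\mu$, and for the process started from $\mu$. Then $\E[\xi_x]=\rho$ and $\E[\eta_x]=\mathcal E$. The space of centered conserved quantities is $V=\mathrm{span}(\xi-\rho,\eta-\mathcal E)$.

These marginals form an exponential family: the one with parameters $(\rho',\mathcal E')$ has a density of the form $\exp(\beta_1\xi+\beta_2\eta-\Psi(\beta))$ with respect to $\nu$. We write $\E'$ for the expectation under $\mu_{\rho',\mathcal E'}$.

\begin{proposition}[Invariant measures]\label{prop:invariant}
Each $L_y$ is reversible for $\mu$. For any local function $F$ and any linear combination $u$ of $1,\xi,\eta$,
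\begin{equation}\label{eq:ibp}
\E\big[\Gamma_y(u_{y+1},F)\big]=2m\,\E\big[(u_{y+1}-u_y)F\big].
\end{equation}
Moreover $\cL_A$ is antisymmetric in $L^2(\mu)$. Hence $\mu$ is invariant, and time reversal changes $\alpha$ into $-\alpha$.
\end{proposition}

\begin{proof}
Detailed balance is clear for jumps. For transfers it follows from $n\nu(n+1)=\frac{\mathtt p}{1-\mathtt p}(\kappa-n)\nu(n)$, valid for $1\le n<\kappa$. Therefore $\E[\Gamma_y(G,F)]=-2\E[FL_yG]$, and \eqref{eq:gradient} gives \eqref{eq:ibp}.

Next, $\delta(FG)=F\delta G+G\delta F+\delta F\delta G$, and $\delta w_{y+1}\delta F\delta G$ changes sign when the transition is reversed. By detailed balance,
\[
\E\big[F\,\Gamma_y(w_{y+1},G)+G\,\Gamma_y(w_{y+1},F)\big]=\E\big[\Gamma_y(w_{y+1},FG)\big]=2m\,\E\big[(w_{y+1}-w_y)FG\big].
\]
For local $F$ and $G$, the sum over $y$ telescopes to zero, which is the antisymmetry. The last assertions follow because local functions form a core for the generator \cite[Chapters I and IV]{Liggett}.
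\end{proof}

\subsection{Normal modes and fluctuation fields}
Let $\chi(\rho,\mathcal E)$ be the covariance matrix of $(\xi_0,\eta_0)$. The macroscopic current is $\mathbf j=m\chi\alpha$, and $\mathbf J$ denotes its Jacobian matrix at $(\rho,\mathcal E)$. The following result and its proof are those of \cite[Theorem 11]{DS}.

\begin{proposition}[Normal modes]\label{prop:modes}
The matrix $\mathbf J$ has two distinct real eigenvalues $\lambda_1,\lambda_2$, and the corresponding left eigenvectors are orthogonal for the inner product defined by $\chi$.
\end{proposition}

\begin{proof}
In the coordinates $\beta$, the densities are $\nabla\Psi$, the covariance matrix is $\mathrm{Hess}\,\Psi$, and $\mathbf j=m\nabla(\alpha\cdot\nabla\Psi)$. So $\mathbf J\chi=\partial\mathbf j/\partial\beta$ is symmetric, which means that $v\mapsto v\mathbf J$ is self-adjoint for $(v,v')\mapsto v\chi v'^\top$. It remains to see that $\mathbf J$ is not scalar. Since $\chi_{11}=\rho(1-\rho)$ and $\chi_{12}=\mathcal E(1-\rho)$, we have $\mathbf J_{12}=m\alpha_e(1-\rho)$, and $\mathbf J_{21}=-m\alpha_p\mathcal E$ when $\alpha_e=0$.
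\end{proof}

Let $R$ be a matrix whose rows are these eigenvectors, with any normalization, and define
\[
u^i=R_{i1}(\xi-\rho)+R_{i2}(\eta-\mathcal E),\qquad \sigma_i^2=\E\big[(u^i_0)^2\big],\qquad
\mathbf G^i=\frac12\sum_{j=1}^2R_{ij}(R^{-1})^\top\mathrm{Hess}(\mathbf j_j)R^{-1}.
\]
Then $(u^1,u^2)$ is an orthogonal basis of $V$. We use $\phi_j=\E'[u^j_0]$ as coordinates for $(\rho',\mathcal E')$, so that $\phi=R(\rho'-\rho,\mathcal E'-\mathcal E)^\top$. The asymmetric current of the $i$-th mode is the local function $h^i=\frac12\Gamma_0(w_1,u^i_1)$. By \eqref{eq:ibp} under $\mu_{\rho',\mathcal E'}$ and Taylor's formula,
\begin{equation}\label{eq:current}
\E'[h^i]=m\,\E'\big[(w_1-w_0)u_1^i\big]=(R\,\mathbf j)_i(\rho',\mathcal E')=\E[h^i]+\lambda_i\phi_i+\phi^\top\mathbf G^i\phi+O(|\phi|^3).
\end{equation}
Nothing else about $h^i$ will be needed.

For $\varphi\in\sch$, the fluctuation fields in the fixed and in the moving frame are
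\[
\cY^{N,i}_t(\varphi)=\frac1{\sqrt N}\sum_{x\in\Z}\varphi\Big(\frac xN\Big)u^i_x(t),\qquad
\cZ^{N,i}_t(\varphi)=\cY^{N,i}_t\big(T_{\lambda_i\sqrt Nt}\,\varphi\big).
\]
At a fixed time they are sums of independent, bounded and centered variables. Hence
\begin{equation}\label{eq:moments}
\E\big[\cY^{N,i}_t(\varphi)^2\big]=\sigma_i^2\|\varphi\|_{L^2}^2+O(N^{-1}),\qquad \E\big[\cY^{N,i}_t(\varphi)^4\big]\le C_\varphi ,
\end{equation}
and the same holds for $\cZ^{N,i}_t$.

\subsection{Energy solutions to the stochastic Burgers equation}
For $\mathfrak g\in\R$ and $\sigma>0$, consider
\begin{equation}\label{eq:SBE}
\partial_t\cZ=m\Delta\cZ+\mathfrak g\nabla(\cZ^2)+\sqrt{2m\sigma^2}\,\nabla\dot{\mathcal W},
\end{equation}
where $\dot{\mathcal W}$ is a space-time white noise. Suppose that each $\cZ_r$ is a spatial white noise of variance $\sigma^2$. Then
\begin{equation}\label{eq:A}
\cA^\theta_{s,t}(\varphi)=\int_s^t\!\!\int_\R\cZ_r(T_z\theta)^2\,\nabla\varphi(z)\diff z\diff r
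\end{equation}
is defined for all $\theta\in L^2(\R)$, and it is continuous in mean square with respect to $\theta\in L^2(\R)$. Let $\iota_\varepsilon=\varepsilon^{-1}\mathbf 1_{(-\varepsilon,0]}$. We use the same notion of solution as \cite[Definition 7]{DS}.

\begin{definition}[Energy solution]\label{def:energy}
A continuous $\schp$-valued process $\cZ$ is an \emph{energy solution} to \eqref{eq:SBE} if the following holds for all $\varphi\in\sch$.
\begin{enumerate}[label=(\roman*)]
\item Each $\cZ_t$ is a white noise of variance $\sigma^2$.
\item For $0<\varepsilon'\le\varepsilon<1$, we have $\|\cA^{\iota_\varepsilon}_{s,t}(\varphi)-\cA^{\iota_{\varepsilon'}}_{s,t}(\varphi)\|^2\le C\varepsilon(t-s)\|\nabla\varphi\|_{L^2}^2$. The limit in mean square of $\cA^{\iota_\varepsilon}_{0,t}(\varphi)$ as $\varepsilon\to0$ is then denoted by $\cA_t(\varphi)$.
\item The process $\cM_t(\varphi)=\cZ_t(\varphi)-\cZ_0(\varphi)-m\int_0^t\cZ_r(\Delta\varphi)\diff r+\mathfrak g\cA_t(\varphi)$ is a continuous martingale in the filtration of $\cZ$, with quadratic variation $2m\sigma^2t\|\nabla\varphi\|_{L^2}^2$.
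\item The pair $(\cZ_{T-t},\cA_{T-t}-\cA_T)_{t\in[0,T]}$ also satisfies (iii).
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{GJ}, \cite[Theorem 2.4]{GP}}]\label{thm:uniqueness}
Under \textup{(i)} and \textup{(ii)}, the process $\cA$ has a continuous $\schp$-valued version, of zero quadratic variation. A process which is an energy solution for every $T$ has a uniquely determined law, and it is almost surely a measurable function of $(\cZ_0,\cM)$.
\end{theorem}

Let us comment on the last assertion. For $\mathfrak g\ne0$, \cite{GP} expresses $\cZ$ in terms of $(\cZ_0,\mathcal W)$ through the Cole-Hopf transformation. For $\mathfrak g=0$, the solution is the Ornstein-Uhlenbeck process, given by Duhamel's formula. In both cases $\mathcal W$ is recovered from $\cM_t(\varphi)=-\sqrt{2m\sigma^2}\,\mathcal W_t(\nabla\varphi)$, since the functions $\nabla\varphi$ are dense in $L^2(\R)$.

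\subsection{Main result}

\begin{theorem}[Stationary fluctuations for the EPE]\label{thm:main}
Let $\kappa\ge2$, $\alpha\ne0$, $\rho\in(0,1)$ and $\mathcal E\in(\rho,\kappa\rho)$. As $N\to\infty$, the pair $(\cZ^{N,1},\cZ^{N,2})$ converges in distribution in the Skorokhod space $\mathcal D([0,T],\schp)^2$ to a pair $(\cZ^1,\cZ^2)$ of independent processes, where $\cZ^i$ is the energy solution to
\[
\partial_t\cZ^i=(\kappa-1)\Delta\cZ^i-\mathbf G^i_{ii}\nabla(\cZ^i)^2+\sqrt{2(\kappa-1)\sigma_i^2}\,\nabla\dot{\mathcal W}^i .
\]
The two initial conditions and the two driving noises are mutually independent.
\end{theorem}

\begin{remark}
For $\alpha_e\ne0$ and rows of $R$ of the form $(\mathfrak c_i,1)$, this is the main result \cite[Theorem 13]{DS}, without the assumption that the diagonal entries of $\mathbf G^1$ and $\mathbf G^2$ are non-zero. For $\alpha_e=0$ and the rows $(1,-\rho/\mathcal E)$ and $(1,0)$, one has $\mathbf G^1_{11}=0$ and $\mathbf G^2_{22}=-m\alpha_p$, and this is \cite[Theorem 14]{DS}.
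\end{remark}

\begin{remark}[About the sign]
In \cite{DS} the coefficient is printed as $\mathfrak g_i=+\mathbf G^i_{ii}$, which gives the equation solved by $-\cZ^i$. This is only a slip of sign. With the convention of Definition~\ref{def:energy}, the martingale decomposition of \cite{DS} also leads to $-\mathbf G^i_{ii}$, as does the equation for the normal modes in its introduction.
\end{remark}

\section{Two-site estimates}\label{sec:twosite}

Let $\mathcal G_y$ be the $\sigma$-field generated by the totals $\xi_y+\xi_{y+1}$ and $\eta_y+\eta_{y+1}$, and by the variables $\eta_x$ for $x\notin\{y,y+1\}$.

\begin{definition}
A local function $F$ is \emph{neutral on the bond} $\{y,y+1\}$ if $\E[F|\mathcal G_y]=0$. It is \emph{neutral} if this holds for some $y$. A \emph{monomial of degree} $d\ge1$ is a product $f^1_{x_1}\cdots f^d_{x_d}$ of centered one-site functions, with $x_1<\dots<x_d$.
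\end{definition}

We will use the following immediate facts.
\begin{itemize}
\item A function that changes sign when $\eta_y$ and $\eta_{y+1}$ are exchanged is neutral on $\{y,y+1\}$.
\item Neutrality on a bond is preserved by multiplication by a local function of the other sites.
\item A neutral function has mean zero under every $\mu_{\rho',\mathcal E'}$, because in an exponential family the conditional law given the totals does not depend on the parameters.
\item Every local function is a constant plus a finite sum of monomials, and monomials carried by different sets of sites are orthogonal.
\end{itemize}

\subsection{Reduction of local functions}

\begin{lemma}[Two-site lemma]\label{lem:twosite}
Every centered function of $(\eta_0,\eta_1)$ is the sum of a term $v_0$ with $v\in V$, of a function of $(\eta_0,\eta_1)$ which is neutral on $\{0,1\}$, and of finitely many monomials $f_0g_1$.
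\end{lemma}

\begin{proof}
The dimension being finite, it suffices to show that a centered function $F$ of $(\eta_0,\eta_1)$ which is orthogonal to these three families vanishes. Orthogonality to the monomials of degree two gives $F=f_0+g_1$ with $f,g$ centered. Orthogonality to $F-\E[F|\mathcal G_0]$ shows that $F$ depends only on the two totals. In particular $F$ is symmetric, so $f=g$, and $f(n-1)+f(n+1)=2f(n)$ for $1<n<\kappa$. Thus $f$ is affine on $\{1,\dots,\kappa\}$, that is, $f\in V$. Finally $0=\E[Ff_0]=\E[f_0^2]$.
\end{proof}

By translation and reflection, the lemma holds on any bond, with $v$ placed at either endpoint.

Given a local function $F$, expand $\E'[F]=c+\sum_jb_j\phi_j+\sum_{j,k}S_{jk}\phi_j\phi_k+O(|\phi|^3)$ with $S$ symmetric, and set
\begin{equation}\label{eq:Q}
\mathsf QF=c+\sum_jb_j\,u^j_0+\sum_{j,k}S_{jk}\,u^j_0u^k_1 .
\end{equation}

\begin{proposition}[Reduction of local functions]\label{prop:reduction}
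For any local function $F$, the difference $F-\mathsf QF$ is a finite sum of neutral functions and of monomials of degree at least three.
\end{proposition}

\begin{proof}
Write $F\simeq G$ when $F-G$ is such a sum, and expand $F$ in monomials. Exchanging two adjacent sites changes a function by a neutral one. So each monomial of degree one or two is equivalent to one of the form $f_0$ or $f_0g_1$. By Lemma~\ref{lem:twosite}, $f_0$ is equivalent to a term $v_0$ with $v\in V$ plus monomials of degree two on $\{0,1\}$.

Consider now a monomial $f_0g_1$. Apply Lemma~\ref{lem:twosite} to $f_0$ on the bond $\{-1,0\}$, and multiply by $g_1$. The neutral term stays neutral and the monomials acquire degree three, so $f_0g_1\simeq v_0g_1$ for some $v\in V$. The same argument for $g_1$ on the bond $\{1,2\}$ gives $v_0g_1\simeq v_0v'_1$ for some $v'\in V$.

Since $u^j_0u^k_1\simeq u^k_0u^j_1$, we have shown that $F$ is equivalent to a polynomial of the form \eqref{eq:Q}, for some $c$, $b$ and some symmetric $S$. To identify them, apply $\E'$. Neutral functions have mean zero, and monomials of degree at least three have mean $O(|\phi|^3)$. So $c,b,S$ are the Taylor coefficients of $\E'[F]$.
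\end{proof}

\subsection{Kipnis-Varadhan inequality for neutral functions}
Our only dynamical estimate is the following case of the Kipnis-Varadhan inequality \cite{KV,CLO}. We include the standard proof.

\begin{lemma}\label{lem:KV}
For each $y\in\Z$, let $F_y(r,\eta)$ be a continuous function of $r\in[s,t]$ and of finitely many sites, which is neutral on $\{y,y+1\}$ for every $r$. If $\sum_y\sup|F_y|<\infty$, then
\[
\Big\|\int_s^t\sum_yF_y(r,\eta(r))\diff r\Big\|^2\le\frac C{N^2}\int_s^t\sum_y\|F_y(r)\|^2\diff r .
\]
\end{lemma}

\begin{proof}
By truncation we may assume that the sum $F=\sum_yF_y$ is finite. Given $\mathcal G_y$, the generator $L_y$ is that of an irreducible chain on at most $\kappa$ states, and only finitely many such chains occur. Hence $\|g-\E[g|\mathcal G_y]\|^2\le C\,\E[\Gamma_y(g,g)]$ for every local function $g$. Moreover $\mathfrak D(g):=-\E[g\cL g]=\frac12\sum_y\E[\Gamma_y(g,g)]$. By neutrality and the Cauchy-Schwarz inequality,
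\begin{equation}\label{eq:dual}
\E[F(r)g]=\sum_y\E\big[F_y(r)(g-\E[g|\mathcal G_y])\big]\le C\Big(\sum_y\|F_y(r)\|^2\Big)^{1/2}\mathfrak D(g)^{1/2}.
\end{equation}
As local functions form a core, this bound on $\E[F(r)g]$ extends to the domain of $\cL$ in $L^2(\mu)$.

Let $g(r)=\int_r^te^{(r'-r)N^2\cL}F(r')\diff r'$ and $\Sigma=\int_s^t\E[F(r)g(r)]\diff r$. By the Markov property, the quantity to be estimated is $2\Sigma$. We have $-\partial_rg=N^2\cL g+F$ and $g(t)=0$. Multiplying by $g$ and integrating gives
\[
\tfrac12\|g(s)\|^2+N^2\int_s^t\mathfrak D(g(r))\diff r=\Sigma .
\]
Together with \eqref{eq:dual}, this yields $\Sigma\le C\big(\int_s^t\sum_y\|F_y(r)\|^2\diff r\big)^{1/2}(\Sigma/N^2)^{1/2}$, as required.
\end{proof}

\section{The second-order Boltzmann-Gibbs principle}\label{sec:BG}

Fix $i\in\{1,2\}$ and $\varphi\in\sch$. For a local function $F$, set
\[
\cI_{s,t}(F)=\int_s^t\sum_{x\in\Z}a_x(r)\,\tau_xF(\eta(r))\diff r,\qquad\text{where}\quad a_x(r)=\nabla\varphi\Big(\frac xN-\lambda_i\sqrt Nr\Big).
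\]
Let $K_N=\sup_z\frac1N\sum_x\nabla\varphi(\frac xN-z)^2$. By \eqref{eq:riemann}, $K_N$ converges to $\|\nabla\varphi\|_{L^2}^2$, and $\sum_xa_x(r)=O(1)$. Let $\Theta_\varepsilon$ be the set of smooth probability densities with support in $(-\varepsilon,0)$. For $\theta\in\Theta_\varepsilon$, set
\[
\sB^{jk}_{s,t}(\theta)=\int_s^t\!\!\int_\R\cY^{N,j}_r(T_z\theta)\,\cY^{N,k}_r(T_z\theta)\,\nabla\varphi(z-\lambda_i\sqrt Nr)\diff z\diff r .
\]
The dependence of $\cI$ and $\sB$ on $N$, $i$ and $\varphi$ is left implicit.

\begin{theorem}[Second-order Boltzmann-Gibbs principle]\label{thm:BG}
For any local function $F$, any $j,k\in\{1,2\}$, any $\varepsilon>0$ and any $\theta\in\Theta_\varepsilon$,
\begin{align}
\|\cI_{s,t}(F-\mathsf QF)\|^2&\le CK_NN^{-1/3}(t-s)^{4/3},\label{eq:BG1}\\
\|\cI_{s,t}(u^j_0u^k_1)\|^2&\le CK_N(t-s)^{3/2},\label{eq:BG2}\\
\limsup_{N\to\infty}\big\|\cI_{s,t}(u^j_0u^k_1)-\sB^{jk}_{s,t}(\theta)\big\|^2&\le C\varepsilon(t-s)\|\nabla\varphi\|_{L^2}^2 .\label{eq:BG3}
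\end{align}
\end{theorem}

In the rest of this section we write $\cI=\cI_{s,t}$, and we use the shorthands
\[
U=K_N\frac{t-s}N,\qquad n=(t-s)N^2 .
\]
The right-hand sides of \eqref{eq:BG1} and \eqref{eq:BG2} are then $CUn^{1/3}$ and $CUn^{1/2}$.

\begin{lemma}\label{lem:three}
The following bounds hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F$ is centered and depends on $\ell$ consecutive sites, then $\|\cI(F)\|^2\le2Un\ell\|F\|^2$.
\item If $F$ is neutral, then $\|\cI(F)\|^2\le CU\|F\|^2$.
\item Let $F$ and $F'$ be monomials of degree $d\ge2$ with the same factors in the same order, both carried by one interval of $\ell$ sites. Then $\|\cI(F-F')\|^2\le CU\ell$, where $C$ depends on the factors but not on their positions.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\sum_xa_x(r)^2\le NK_N$. In (a), the functions $\tau_xF$ and $\tau_{x'}F$ are independent when $|x-x'|\ge\ell$, so that
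\begin{equation}\label{eq:static}
\Big\|\sum_xa_x\tau_xF\Big\|^2\le2\ell\|F\|^2\sum_xa_x^2
\end{equation}
for any square-summable $(a_x)$. We conclude by stationarity and Minkowski's inequality. Part (b) is Lemma~\ref{lem:KV}, since the translates of $F$ are neutral on distinct bonds.

For (c), it suffices to treat the case where $F'$ occupies the last $d$ sites of the interval. We go from $F$ to $F'$ by moving the factors to the right one at a time, starting with the rightmost one. Each of these $d$ moves contributes a term $P\,(g_b-g_{b'})$, where $g$ is the factor being moved, $0\le b'-b\le\ell$, and $P$ is a monomial with no site in $[b,b']$. By telescoping,
\[
\sum_xa_x\tau_x\big\{P\,(g_b-g_{b'})\big\}=\sum_yF_y,\qquad\text{where}\quad F_y=(g_y-g_{y+1})\sum_{q=b}^{b'-1}a_{y-q}\,\tau_{y-q}P .
\]
The sum over $q$ does not involve the sites $y$ and $y+1$, so $F_y$ is neutral on $\{y,y+1\}$. Distinct translates of $P$ are orthogonal, so $\sum_y\|F_y\|^2\le C\ell\sum_xa_x^2$. Lemma~\ref{lem:KV} gives the result.
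\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BG}]
Let $e\in\{2,3\}$ and let $F$ be a monomial of degree $d\ge e$. We claim that
\begin{equation}\label{eq:monomial}
\|\cI(F)\|^2\le CUn^{1/e}.
\end{equation}
For $n\le1$ this follows from (a). For $n>1$, take $\ell=\lceil n^{1/e}\rceil$ and $d$ consecutive blocks of $\ell$ sites, starting at the origin. Let $\bar F$ be obtained from $F$ by averaging the position of the first factor over the first block, that of the second factor over the second block, and so on. By independence $\|\bar F\|^2\le C\ell^{-d}$. By (c) and convexity for $F-\bar F$, and by (a) for $\bar F$,
\[
\|\cI(F)\|^2\le2\|\cI(F-\bar F)\|^2+2\|\cI(\bar F)\|^2\le CU\big(\ell+n\ell^{1-d}\big)\le CUn^{1/e}.
\]
This proves \eqref{eq:monomial}, and the case $e=2$ gives \eqref{eq:BG2}. For a neutral function $F$, (a) and (b) give $\|\cI(F)\|^2\le CU\min(n,1)\le CUn^{1/3}$. With the case $e=3$ and Proposition~\ref{prop:reduction}, we get \eqref{eq:BG1}.

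We turn to \eqref{eq:BG3}. Let $\omega_x=\frac1N\theta(\frac xN)$ and $F^\theta=\sum_{x,x'}\omega_x\omega_{x'}u^j_xu^k_{x'}$, so that
\[
\tau_xF^\theta(\eta(r))=\tfrac1N\,\cY^{N,j}_r(T_{x/N}\theta)\,\cY^{N,k}_r(T_{x/N}\theta).
\]
Thus $\cI(F^\theta)$ is obtained from $\sB^{jk}_{s,t}(\theta)$ by replacing the integral in $z$ with a Riemann sum. By \eqref{eq:riemann}, and \eqref{eq:moments} for $\theta$ and $\nabla\theta$, their difference has norm $O(N^{-1})$.

The diagonal part $\sum_x\omega_x^2u^j_xu^k_x$ of $F^\theta$ has mean $O(N^{-1})$, has variance $O(N^{-3})$, and depends on $O(N)$ sites. By (a) and $\sum_xa_x=O(1)$, its contribution to $\cI(F^\theta)$ vanishes in the limit. For $x\ne x'$ in $(-\varepsilon N,0)$, part (c) gives
\[
\big\|\cI(u^j_xu^k_{x'}-u^j_0u^k_1)\big\|^2\le CU(\varepsilon N+2),
\]
where, if $x>x'$, we also apply (b) to $u^k_0u^j_1-u^j_0u^k_1$. The right-hand side converges to $C\varepsilon(t-s)\|\nabla\varphi\|_{L^2}^2$. The weights $\omega_x\omega_{x'}$ with $x\neq x'$ are non-negative and their sum tends to $1$, while $\|\cI(u^j_0u^k_1)\|$ is bounded by \eqref{eq:BG2}. So \eqref{eq:BG3} follows from the triangle inequality.
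\end{proof}

\section{Martingale decomposition}\label{sec:martingale}

For $\varphi\in\sch$, consider Dynkin's martingale
\[
\cM^{N,i}_t(\varphi)=\cZ^{N,i}_t(\varphi)-\cZ^{N,i}_0(\varphi)-\int_0^t(\partial_r+N^2\cL)\cZ^{N,i}_r(\varphi)\diff r .
\]

\begin{proposition}[Martingale decomposition]\label{prop:decomposition}
We have
\begin{equation}\label{eq:decomposition}
\cZ^{N,i}_t(\varphi)=\cZ^{N,i}_0(\varphi)+m\int_0^t\cZ^{N,i}_r(\Delta\varphi)\diff r+\sum_{j,k}\mathbf G^i_{jk}\,\cI_{0,t}(u^j_0u^k_1)+\mathcal R_t+\cM^{N,i}_t(\varphi),
\end{equation}
where $\mathcal R$ is continuous, $\mathcal R_0=0$ and $\|\mathcal R_t-\mathcal R_s\|^2\le C_\varphi N^{-1/3}(t-s)^{4/3}$.
\end{proposition}

\begin{proof}
Let $\varphi_x=\varphi(\frac xN-\lambda_i\sqrt Nr)$ and $\nabla_N\varphi_x=N(\varphi_{x+1}-\varphi_x)$. For a transition on the bond $\{y,y+1\}$,
\begin{equation}\label{eq:jump}
\delta\cZ^{N,i}_r(\varphi)=N^{-3/2}\,\nabla_N\varphi_y\;\delta u^i_{y+1}.
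\end{equation}
By \eqref{eq:gradient} and the definition of $h^i$, the drift $(\partial_r+N^2\cL)\cZ^{N,i}_r(\varphi)$ is therefore equal to
\[
-\lambda_i\sum_xa_xu^i_x+\frac m{\sqrt N}\sum_xN^2(\varphi_{x+1}-2\varphi_x+\varphi_{x-1})\,u^i_x+\sum_x\nabla_N\varphi_x\,\tau_x\big(h^i-\E[h^i]\big).
\]
We could subtract $\E[h^i]$ because $\sum_x\nabla_N\varphi_x=0$. By \eqref{eq:static}, replacing the two discrete derivatives with continuous ones creates an error of second moment $O(N^{-1})$. Up to this error, the drift is
\[
m\,\cZ^{N,i}_r(\Delta\varphi)+\sum_xa_x\tau_xF,\qquad\text{where}\quad F=h^i-\E[h^i]-\lambda_iu^i_0 .
\]
By \eqref{eq:current}, $\mathsf QF=\sum_{j,k}\mathbf G^i_{jk}u^j_0u^k_1$, and \eqref{eq:BG1} concludes the proof.
\end{proof}

\begin{proposition}[Convergence of the martingales]\label{prop:martingale}
We have $\|\cM^{N,i}_t(\varphi)-\cM^{N,i}_s(\varphi)\|^2\le C_\varphi(t-s)$. For $\varphi^1,\varphi^2\in\sch$, the process $\cM^{N,1}(\varphi^1)+\cM^{N,2}(\varphi^2)$ converges in distribution to a Brownian motion with variance $2mt\sum_i\sigma_i^2\|\nabla\varphi^i\|_{L^2}^2$.
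\end{proposition}

\begin{proof}
By \eqref{eq:jump}, the jumps of this process are $O(N^{-3/2})$, and its predictable quadratic variation is
\[
\int_0^t\frac1N\sum_{y\in\Z}\sum_{i,j}\nabla_N\varphi^i_y\,\nabla_N\varphi^j_y\,\Big\{\Gamma_y(u^i_{y+1},u^j_{y+1})(\eta(r))+O(N^{-1/2})\Big\}\diff r ,
\]
where $\varphi^i$ is taken in the $i$-th frame. The integrand is bounded, which gives the first claim. It has variance $O(N^{-1})$ by \eqref{eq:static}, and $\E[\Gamma_y(u^i_{y+1},u^j_{y+1})]=2m\sigma_i^2\mathbf 1_{\{i=j\}}$ by \eqref{eq:ibp}. So the quadratic variation converges in mean square to the announced variance. Martingales with uniformly vanishing jumps, whose predictable quadratic variations converge in probability to $ct$, converge to a Brownian motion with variance $ct$ \cite[Theorem 7.1.4]{EK}.
\end{proof}

\section{Tightness}\label{sec:tightness}

\begin{corollary}[Tightness]\label{cor:tightness}
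Each sequence $(\cZ^{N,i})_N$ is tight in $\mathcal D([0,T],\schp)$, and its limit points have continuous trajectories. Moreover, for all $z\in\R$,
\begin{equation}\label{eq:holder}
\big\|\cZ^{N,i}_t(T_z\varphi)-\cZ^{N,i}_s(T_z\varphi)\big\|^2\le C_\varphi(t-s).
\end{equation}
\end{corollary}

\begin{proof}
By Mitoma's criterion \cite{Mitoma}, it suffices to prove tightness of $\cZ^{N,i}(\varphi)$ for each $\varphi$. On the right-hand side of \eqref{eq:decomposition}, the first term has bounded variance. The next three are continuous, and their increments have second moment at most $C_\varphi(t-s)^{4/3}$, by \eqref{eq:moments}, \eqref{eq:BG2} and Proposition~\ref{prop:decomposition}. They are thus tight in $C([0,T],\R)$ by Kolmogorov's criterion. The last term converges to a continuous process by Proposition~\ref{prop:martingale}. Adding the bounds on the increments gives \eqref{eq:holder}.
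\end{proof}

\section{Identification of limit points}\label{sec:identification}

We first show that only the term $j=k=i$ survives in \eqref{eq:decomposition}. Let $b_j=(\lambda_i-\lambda_j)\sqrt N$. A change of variable gives
\begin{equation}\label{eq:Bframe}
\sB^{jk}_{s,t}(\theta)=\int_\R\nabla\varphi(z)\int_s^t\cZ^{N,j}_r(T_{z+b_jr}\theta)\,\cZ^{N,k}_r(T_{z+b_kr}\theta)\diff r\diff z .
\end{equation}

\begin{proposition}[Crossed terms]\label{prop:crossed}
If $(j,k)\ne(i,i)$, then $\E|\cI_{0,t}(u^j_0u^k_1)|\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:BG3}, it suffices to prove that $\E|\sB^{jk}_{0,t}(\theta)|\to0$ for fixed $\varepsilon>0$ and $\theta\in\Theta_\varepsilon$. As $\sB^{jk}$ is symmetric in $j,k$, we may assume that $k\neq i$. Then $|b_k|$ is of order $\sqrt N$ by Proposition~\ref{prop:modes}. Since $\int\nabla\varphi=0$, we may subtract the constant $c=\mathbf 1_{\{j=k\}}\sigma_k^2\|\theta\|_{L^2}^2$ from the product of fields in \eqref{eq:Bframe}.

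Cut $[0,t]$ into $n$ intervals of equal length. On each of them, say $[s,s']$, replace the fields $\cZ^{N,j}_r,\cZ^{N,k}_r$ by $\cZ^{N,j}_s,\cZ^{N,k}_s$, leaving the test functions unchanged. By \eqref{eq:moments}, \eqref{eq:holder} and the Cauchy-Schwarz inequality, the total error is $O(n^{-1/2})$ in $L^1$, uniformly in $N$. With $X_r=\cZ^{N,k}_s(T_{z+b_kr}\theta)$, the integral over $[s,s']$ has become
\[
\cZ^{N,i}_s(T_z\theta)\int_s^{s'}X_r\diff r\quad\text{if }j=i,\qquad\qquad\int_s^{s'}(X_r^2-c)\diff r\quad\text{if }j=k .
\]
All the variables $X_r$ are functions of the single configuration $\eta(s)$, whose law is a product. Hence $X_r$ and $X_{r'}$ are independent when $|r-r'|\ge\varepsilon/|b_k|$. By \eqref{eq:moments}, both time integrals then have second moment $O(N^{-1/2})$, uniformly in $z$. So both expressions tend to $0$ in $L^1$, uniformly in $z$. We conclude by letting $N\to\infty$ and then $n\to\infty$.
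\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\cZ^1,\cZ^2)$ be the limit of $(\cZ^{N,1},\cZ^{N,2})$ along a subsequence. Since $T$ is arbitrary, a diagonal extraction allows us to assume that it is defined for all times. It is continuous, so the finite-dimensional distributions converge. We check the conditions of Definition~\ref{def:energy} with $\mathfrak g=-\mathbf G^i_{ii}$ and $\sigma=\sigma_i$.

\medskip
\emph{Condition} (i). The central limit theorem shows that $\cZ^i_t$ is a white noise of variance $\sigma_i^2$. Since $\E[u^1_0u^2_0]=0$, it also shows that $\cZ^1_0$ and $\cZ^2_0$ are independent.

\medskip
\emph{Condition} (ii). Let $\cA^{i,\theta}$ be the functional \eqref{eq:A} of $\cZ^i$. For $\theta\in\Theta_\varepsilon$, formula \eqref{eq:Bframe} shows that $\sB^{ii}(\theta)$ is the same functional of $\cZ^{N,i}$. By \eqref{eq:moments} and \eqref{eq:holder}, the map $(r,z)\mapsto\cZ^{N,i}_r(T_z\theta)$ is bounded and uniformly continuous in mean square, uniformly in $N$. By Fatou's lemma the same is true for $\cZ^i$. Both functionals are therefore approximated in $L^1$ by finite Riemann sums, uniformly in $N$. Hence
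\begin{equation}\label{eq:joint}
\sB^{ii}_{s,t}(\theta)\longrightarrow\cA^{i,\theta}_{s,t}(\varphi)\qquad\text{and, likewise,}\qquad\int_0^t\cZ^{N,i}_r(\Delta\varphi)\diff r\longrightarrow\int_0^t\cZ^i_r(\Delta\varphi)\diff r
\end{equation}
in distribution. This holds jointly for finitely many such quantities and finitely many evaluations of the two fields.

For $\theta,\theta'\in\Theta_\varepsilon$, two applications of \eqref{eq:BG3} and Fatou's lemma now give
\begin{equation}\label{eq:energy}
\big\|\cA^{i,\theta}_{s,t}(\varphi)-\cA^{i,\theta'}_{s,t}(\varphi)\big\|^2\le C\varepsilon(t-s)\|\nabla\varphi\|_{L^2}^2 .
\end{equation}
This extends to the closure of $\Theta_\varepsilon$ in $L^2(\R)$, which contains $\iota_{\varepsilon'}$ for all $\varepsilon'\le\varepsilon$. So (ii) holds, and it defines a process $\cA^i$.

\medskip
\emph{Condition} (iii). Taking $\theta'=\iota_{\varepsilon'}$ and $\varepsilon'\to0$ in \eqref{eq:energy}, we get $\|\cA^{i,\theta}_{0,t}(\varphi)-\cA^i_t(\varphi)\|^2\le C_\varphi\varepsilon$ for $\theta\in\Theta_\varepsilon$. Combine this with \eqref{eq:BG3} and \eqref{eq:joint}, and let $\varepsilon\to0$. We find that $\cI_{0,t}(u^i_0u^i_1)$ converges to $\cA^i_t(\varphi)$, in the same joint sense. By \eqref{eq:decomposition} and Proposition~\ref{prop:crossed}, $\cM^{N,i}_t(\varphi)$ then converges, again jointly, to the continuous process
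\[
\cM^i_t(\varphi)=\cZ^i_t(\varphi)-\cZ^i_0(\varphi)-m\int_0^t\cZ^i_r(\Delta\varphi)\diff r-\mathbf G^i_{ii}\,\cA^i_t(\varphi).
\]
If $\Phi$ is a bounded continuous function of finitely many evaluations of the two fields up to time $s$, then $\E[(\cM^{N,i}_t(\varphi)-\cM^{N,i}_s(\varphi))\Phi]=0$. This passes to the limit because the martingales have bounded second moments. So $\cM^i(\varphi)$ is a martingale in the filtration of the pair $(\cZ^1,\cZ^2)$, and also in that of $\cZ^i$, to which it is adapted. Proposition~\ref{prop:martingale} gives the law, hence the quadratic variation, of $\cM^1(\varphi^1)+\cM^2(\varphi^2)$. By polarization,
\begin{equation}\label{eq:bracket}
\big\langle\cM^i(\varphi),\cM^j(\psi)\big\rangle_t=2m\sigma_i^2\,t\,\mathbf 1_{\{i=j\}}\int_\R\nabla\varphi\,\nabla\psi ,
\end{equation}
which proves (iii).

\medskip
\emph{Condition} (iv). By Proposition~\ref{prop:invariant}, the process reversed at time $T$ is the EPE with asymmetry $-\alpha$. It has the same modes $u^i$, with velocities $-\lambda_i$ and coupling matrices $-\mathbf G^i$. The variable $\cZ^{N,i}_{T-t}(\varphi)$ is its $i$-th field at time $t$, tested against $T_{\lambda_i\sqrt NT}\,\varphi$. A shift of the lattice, which preserves the law, reduces this translation to one of size at most $1/N$, which is negligible by \eqref{eq:moments}. So $\cZ^i_{T-\cdot}$ is distributed as the $i$-th component of a limit point for $-\alpha$. It therefore satisfies (iii) with the coefficient $-\mathfrak g$ and with its own quadratic term $\cA^i_T-\cA^i_{T-t}$. This is (iv).

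\medskip
\emph{Independence.} By \eqref{eq:bracket} and L\'evy's characterization in the filtration of the pair, $\cM^1$ and $\cM^2$ are independent Gaussian processes, jointly independent of $(\cZ^1_0,\cZ^2_0)$. Thus $\cZ^1_0,\cZ^2_0,\cM^1,\cM^2$ are mutually independent. By Theorem~\ref{thm:uniqueness}, each $\cZ^i$ is a function of $(\cZ^i_0,\cM^i)$ and has a uniquely determined law. So $\cZ^1$ and $\cZ^2$ are independent, and the law of the pair does not depend on the subsequence. With Corollary~\ref{cor:tightness}, this proves the convergence of the whole sequence.
\end{proof}

\end{document}
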